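\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sumtheorem}{Theorem}
\renewcommand{\thesumtheorem}{\Alph{sumtheorem}}
\numberwithin{equation}{section}
\newcommand{\nH}{\mathbb H}
\newcommand{\nR}{\mathbb R}
\newcommand{\nC}{\mathbb C}
\newcommand{\chat}{\hat{\mathbb C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}

\title{Loewner-energy minimizers for several welded pairs: the threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We minimize the Loewner energy among curves whose conformal welding is prescribed at finitely many points. Mesikepp proved that there is a unique minimizing slit in $\nH$ when one pair of points is welded. We show that minimizers exist for any number $m$ of pairs, and that they are unique for all data if and only if $m\le2$. For Jordan curves whose welding is prescribed at $n$ points, uniqueness holds for all data if and only if $n\le5$. This settles, in the negative, a uniqueness question of Yilin Wang. For every $m$ and $n$ we also prove uniqueness for almost all data, and whenever the minimal energy is at most $4\log2$.
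\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Loewner energy and two welding questions}
Let $\gamma$ be a slit in the upper half plane $\nH$, that is, a simple curve $[0,T]\to\nH\cup\{0\}$ starting at $0$. If $\lambda$ is its driving function, its \emph{Loewner energy} is $I(\gamma)=\frac12\int_0^T\dot\lambda^2\,dt$. Write $F:\nH\to\nH\setminus\gamma$ for the conformal map with $F(0)=\gamma(T)$ and $F(z)=z+O(1)$ at infinity. The slit \emph{welds} $x<0$ to $y>0$ if $F(x)=F(y)$.

Mesikepp \cite[Thm.~B]{M} proved that exactly one slit has least energy among those which weld a given pair $x<0<y$ to their base. Its energy is $-8\log\big(2\sqrt{-xy}/(y-x)\big)$, and its complex square is a circular arc. We ask what becomes of this theorem when more of the welding is prescribed.
\begin{enumerate}[$(i)$]
\item \emph{The slit problem.} Given $x_m<\dots<x_1<0<y_1<\dots<y_m$, which slits minimize $I(\gamma)$ subject to $F(x_j)=F(y_j)$ for all $j$ and $F(x_m)=F(y_m)=0$?
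\item \emph{The loop problem.} Let $f$ and $g$ map $\nH$ and the lower half plane $\nH^*$ conformally onto the two sides of a Jordan curve $\Gamma\subset\chat$, and let $h=g^{-1}\circ f$ be the welding. Given $n\ge3$ pairs $(a_k,b_k)$ of points of $\hat\nR$, with both tuples in cyclic order, which $(\Gamma,f,g)$ minimize the loop energy $I^L(\Gamma)$ subject to $h(a_k)=b_k$ for all $k$?
\end{enumerate}
In $(ii)$ we identify solutions that differ by post-composition with a M\"obius map. In both problems, $E$ denotes the infimal energy as a function of the data.

The loop problem was posed by Wang \cite{W3}, who showed that any minimizer is a $C^1$ curve made of circular arcs. She left existence and uniqueness open, expecting the former to follow from compactness and reporting strong evidence for the latter. In the companion problem one prescribes points on the curve instead of points of the welding. There, Bonk, Junnila, Rohde and Wang \cite{BJRW} proved that each isotopy class has a unique minimizer, for any number of points. We will see that the welding problems behave differently.

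\subsection{Answering question $(i)$: slits}
A \emph{chain} is a simple $C^1$ curve in $\chat$, closed or not, which is divided by marked \emph{vertices} into finitely many \emph{edges}, each an arc of a circle or line. Neighboring edges may lie on the same circle. We write $\mathcal S$ for the Schwarzian derivative.

\begin{sumtheorem}\label{A}
Consider the slit problem with $m\ge1$ pairs.
\begin{enumerate}[$(i)$]
\item Minimizers exist. For each of them, $[0,\infty]\cup\gamma^2$ is a chain with $m+1$ edges and interior vertices $F(y_j)^2$.
\item The minimizer is unique for all data if and only if $m\le2$. When $m\le2$, every slit of the form in $(i)$ is the minimizer for its own data.
\item For every $m$, the minimizer is unique if $E\le4\log2$. The data with more than one minimizer lie in a countable union of Lipschitz hypersurfaces, and so form a null set.
\item Every minimizer satisfies
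\begin{equation}\label{Schw}
\mathcal S(F^2)(z)=-\frac3{2z^2}+\sum_{p\in\{x_1,y_1,\dots,x_m,y_m\}}c_p\Big(\frac1{z-p}-\frac1z\Big)
\end{equation}
with real $c_p$, and $c_p=-\frac12\,\partial E/\partial p$ wherever $E$ is differentiable.
\end{enumerate}
\end{sumtheorem}

Thus the uniqueness in \cite{M} extends to two pairs and no further. Part $(iv)$ is a welding analogue of the accessory-parameter formula of \cite{BJRW}.

\subsection{Answering question $(ii)$: loops}
\begin{sumtheorem}\label{B}
Consider the loop problem with $n\ge3$ pairs.
\begin{enumerate}[$(i)$]
\item Minimizers exist, and each is a closed chain with vertices $f(a_k)$.
\item The minimizer is unique for all data if and only if $n\le5$.
\item For every $n$, the minimizer is unique if $E\le4\log2$. The data with more than one minimizer lie in a countable union of Lipschitz hypersurfaces.
\end{enumerate}
\end{sumtheorem}

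The chain property in $(i)$ is Wang's \cite[Thm.~1.2]{W3}. We derive it again because our argument also yields Lagrange multipliers, which we need. Unlike \cite{M}, we do not obtain closed formulas for $E$. Moreover, our proof of non-uniqueness is topological and does not exhibit the exceptional data.

\subsection{Methods}
The isometric welding theorem of Viklund and Wang \cite{VW} turns both questions into the minimization of a Dirichlet integral under finitely many length constraints. The Lagrange multipliers are the angles through which the edges turn. Uniqueness then comes from an inequality of Lebedev--Milin type on a circular segment, which applies whenever the curve stays out of the convex hulls of its own edges.

For non-uniqueness we use the classical continuity method. If minimizers were always unique, then every chain that can be deformed to a straight one would be a minimizer. We find such a chain, a double spiral, with a negative second variation. It has two edges lying on nearly coincident circles, each passing through one of the two points where those circles cross.

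\subsection{Outline of the paper}
Section \ref{S2} collects background and rewrites the slit problem in terms of loops. Theorem \ref{structure} in \S\ref{S3} gives existence, structure and generic uniqueness. Theorem \ref{unique} in \S\ref{S4} gives the remaining uniqueness statements. In \S\ref{S5} we prove the converse in Theorem \ref{A}$(ii)$ and the failure of uniqueness, Theorem \ref{nonunique}.

\section{Background and notation}\label{S2}

\subsection{The Loewner energy}
The loop energy is M\"obius invariant and vanishes exactly on circles \cite{RW}. Curves of finite energy are chord-arc; see \cite{VW}. If $\Gamma$ is split into two arcs $A$ and $\eta$, then
\begin{equation}\label{add}
I^L(\Gamma)=I^A(A)+I_{\chat\setminus A}(\eta).
\end{equation}
Here the last term is the chordal energy, and the arc energy $I^A(A)\ge0$ vanishes exactly when $A$ is circular \cite[\S3.1]{W3}. We will also use that a chord in $\nH$ from $0$ to $\infty$ through a point of argument $\vartheta$ has energy at least $-8\log\sin\vartheta$ (\cite[Prop.~3.1]{W1}, \cite[Thm.~A]{M}).

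\subsection{Dirichlet energy and isometric welding}
A \emph{pair} $U=(u,v)$ consists of real functions on $\nH$ and $\nH^*$ with finite Dirichlet integrals. We use the same letters for their traces on $\nR$, and put
\[
\int|\nabla U|^2=\int_\nH|\nabla u|^2+\int_{\nH^*}|\nabla v|^2,\qquad D(U)=\frac1\pi\int|\nabla U|^2 .
\]
Suppose $\Gamma$ passes through $\infty$ and $f,g$ fix $\infty$. Wang \cite{W2} proved that
\begin{equation}\label{wang}
I^L(\Gamma)=D(U_\Gamma),\qquad U_\Gamma:=(\log|f'|,\log|g'|).
\end{equation}
We rely on the following converse.

\begin{theorem}[{\cite[Thms.~1.1 and 1.2]{VW}}]\label{VW}
Let $U=(u,v)$ be a pair and $a,b\in\nR$. The equation $\int_a^xe^u=\int_b^{h(x)}e^v$ defines a homeomorphism $h$ of $\nR$, which is the welding of a curve $\Gamma$ through $\infty$. There is a function $\varphi$ on $\nC$ such that
\[
U=U_\Gamma+(\varphi\circ f,\varphi\circ g),\qquad D(U)=I^L(\Gamma)+\frac1\pi\int_\nC|\nabla\varphi|^2 .
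\]
\end{theorem}

Let $d\omega=dx/\pi(1+x^2)$. Transplanted to $\nH$, the Lebedev--Milin inequality (see \cite{OPS}) reads
\begin{equation}\label{LM}
\log\int_\nR e^{pu}\,d\omega\le p\int_\nR u\,d\omega+\frac{p^2}{4\pi}\int_\nH|\nabla u|^2,\qquad p\in\nR .
\end{equation}
It has the following consequence. Suppose that $D(U_k)$ is bounded. Suppose also that the integrals of $e^{u_k}$ and of $e^{v_k}$, over intervals converging to nondegenerate bounded intervals, equal $1$. By \eqref{LM} with $p=\pm1$, the $\omega$-means of $u_k$ and $v_k$ are bounded. Hence a subsequence converges weakly to a pair $U$, with traces converging in $L^2_{\rm loc}$ and almost everywhere. By \eqref{LM} with $p=2$, the exponentials of the traces converge in $L^1_{\rm loc}$. We refer to this as \emph{compactness}.

\subsection{Slits as loops}
The \emph{frozen problem} is the loop problem with one more requirement: on one of the open intervals $G$ between consecutive marked points, $h$ must equal a given M\"obius map $h_0$. We write $K=\Gamma\setminus f(G)$ in the frozen problem. In the loop problem we put $G=\emptyset$ and $K=\Gamma$.

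\begin{lemma}\label{slitloop}
Consider the frozen problem with the $m+2$ pairs $(0,0)$, $(y_j^2,x_j^2)$, $(\infty,\infty)$, with $G=(-\infty,0)$ and $h_0=\mathrm{id}$. It has the same infimum as the slit problem. The minimizers correspond bijectively, with $K=[0,\infty]\cup\gamma^2$.
\end{lemma}
\begin{proof}
Given a slit, put $P(z^2)=F(z)^2$ for $z\in\nH$, and let $f,g$ be the restrictions of $P$ to $\nH,\nH^*$. This is a competitor $\Gamma_\gamma$ for the frozen problem. It consists of $[0,\infty]$, the arc $\gamma^2$, and a hyperbolic geodesic from the tip to $\infty$, so $I^L(\Gamma_\gamma)=I(\gamma)$ by \eqref{add}. A M\"obius map relating two such maps $P$ fixes $0$ and $\infty$, and is then the identity because $F(z)\sim z$.

Conversely, the maps $f,g$ of a competitor $\Gamma$ glue along $G$ to a conformal map $P$ on $\nC\setminus[0,\infty)$. Let $A=f([y_m^2,\infty])$, and let $\psi:\chat\setminus A\to\nH$ be conformal with $f(y_m^2)\mapsto0$ and $f(\infty)\mapsto\infty$. After a dilation of $\psi$, the function $F(z)=\psi(P(z^2))$ is the normalized map of a slit $\gamma$ with the required welding. By \eqref{add}, $I^L(\Gamma)=I^A(A)+I(\gamma)\ge I(\gamma)$. Equality holds only when $A$ is circular. In that case $\psi^2$ is a M\"obius map taking $\Gamma$ to $\Gamma_\gamma$.
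\end{proof}

From now on we treat the loop problem and this frozen problem together. By M\"obius invariance we may move any one marked pair to $(\infty,\infty)$ and the corresponding vertex to $\infty$. We call this a \emph{normalization}. The one in Lemma \ref{slitloop} is the \emph{standard} normalization of the slit problem; we use others only when $m\ge2$.

The finite marked points are then $a_0<\dots<a_N$ and $b_0<\dots<b_N$, where $N=n-2$ or $N=m$. For $1\le j\le N$ put $I_j=(a_{j-1},a_j)$ and $J_j=(b_{j-1},b_j)$. The index $j$ is \emph{active} if $I_j\ne G$, and sums over $j$ run over the active indices. We orient $\Gamma$ so that $f(\nH)$ lies on its left.

\section{The minimizers: existence and structure}\label{S3}

Call a pair $U$ \emph{admissible} if
\[
L_j(U):=\log\int_{I_j}e^u-\log\int_{J_j}e^v=0\quad\text{for active }j,\qquad u=v\circ h_0+\log h_0'\quad\text{a.e.\ on }G.
\]
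Call a pair $\Psi=(\psi,\psi^*)$ a \emph{variation} if $\psi=\psi^*\circ h_0$ a.e.\ on $G$. For each active $j$, fix a smooth compactly supported variation $\Xi_j=(\xi_j,0)$ whose trace $\xi_j\ge0$ is nonzero and supported in $I_j$.

\begin{lemma}\label{exist}
The minimum of $D$ over admissible pairs is attained and equals $E$. The minimizing pairs are exactly the pairs $U_\Gamma$ of minimizing curves.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a competitor of finite energy. It is locally rectifiable, so for every bounded interval $I$ both $\int_I|f'|$ and $\int_{h(I)}|g'|$ equal the length of $f(I)$. Hence $U_\Gamma$ is admissible, and $D(U_\Gamma)=I^L(\Gamma)$ by \eqref{wang}.

Conversely, let $U$ be admissible and apply Theorem \ref{VW} with $(a,b)=(a_0,b_0)$. The resulting welding satisfies $h(a_k)=b_k$ and $h|_G=h_0$. So we obtain a competitor with $I^L(\Gamma)\le D(U)$. If equality holds then $\varphi$ is constant, and $U=U_\Gamma$ after a dilation of $\Gamma$.

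To see that $E<\infty$, use the standard normalization in the slit case. Start from $(0,0)$, and for each $j$ add a bump on the shorter of $I_j$ and $J_j$ until $L_j=0$. Finally, take a minimizing sequence. By adding a common constant to $u_k$ and $v_k$, we may make the two integrals in one $L_j$ equal to $1$. Compactness gives an admissible weak limit, and $D$ is weakly lower semicontinuous.
\end{proof}

Fix a minimizer $\Gamma$ and let $U=U_\Gamma$. For active $j$, let $A_j=f(\overline{I_j})$ and let $\ell_j$ be its length. Write $\av{\cdot}_j$ and $\av{\cdot}_j^*$ for averages with respect to $e^udx/\ell_j$ on $I_j$ and $e^vdx/\ell_j$ on $J_j$. Both measures correspond to normalized arclength on $A_j$. Set
\[
\Lambda_j(\psi)=\log\av{e^\psi}_j-\av{\psi}_j,\qquad \Lambda_j^*(\psi^*)=\log\av{e^{\psi^*}}^*_j-\av{\psi^*}^*_j .
\]
Both are nonnegative by Jensen's inequality.

\begin{lemma}\label{mult}
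The curve $K$ is a chain, and $\log f'$, $\log g'$ extend continuously to the real points outside $\overline G$, $h_0(\overline G)$ respectively. Let $\theta_j$ be the signed angle through which $A_j$ turns. Then every variation $\Psi$ satisfies
\begin{equation}\label{EL}
\int\nabla U\cdot\nabla\Psi=\sum_j\theta_j\big(\av{\psi}_j-\av{\psi^*}_j^*\big).
\end{equation}
If $U+\Psi$ is admissible, then
\begin{equation}\label{diff}
\pi\big(D(U+\Psi)-D(U)\big)=\int|\nabla\Psi|^2-2\sum_j\theta_j\big(\Lambda_j(\psi)-\Lambda_j^*(\psi^*)\big).
\end{equation}
In the loop problem, $\sum_j\theta_j=0$.
\end{lemma}
\begin{proof}
By \eqref{LM}, the functions $L_j(U+t\Psi+\sum_is_i\Xi_i)$ are smooth in $(t,s)$. Their Jacobian in $s$ is diagonal with positive entries. The Lagrange multiplier rule therefore gives \eqref{EL} for some real numbers $\theta_j$. These do not depend on $\Psi$, since they are determined by taking $\Psi=\Xi_j$.

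Put $\kappa_j=\theta_j/\ell_j$. Take $\psi^*=0$, and let $\psi$ be smooth with compact support disjoint from $\overline G$. By the Cauchy--Riemann equations, the left side of \eqref{EL} equals $-\int_\nR\psi_x\arg f'\,dx$. So off $\overline G$, the trace of $\arg f'$ has distributional derivative $\kappa_je^u$ on $I_j$ and $0$ on the unbounded intervals, with no mass at the marked points.

Since $e^u\in L^2_{\rm loc}$, this trace is locally H\"older continuous there. By Privalov's theorem, $\log f'$ is then continuous up to the boundary. The same reasoning applies to $g$. The tangent angle of $K$ is thus continuous, and its derivative in arclength is $\kappa_j$ on $A_j$ and $0$ on the unbounded edges. Hence the edges are circular, $A_j$ turns through $\theta_j$, and $K$ is $C^1$ at its finite vertices. If $\infty$ is an interior vertex, change the normalization to see that $K$ is $C^1$ there too.

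If $U+\Psi$ is admissible, then $\av{e^\psi}_j=\av{e^{\psi^*}}^*_j$. Expanding the square and using \eqref{EL} gives \eqref{diff}. The last claim is \eqref{EL} with $\Psi=(1,0)$.
\end{proof}

\begin{theorem}\label{structure}
Theorem \ref{A}$(i)$, $(iv)$ and Theorem \ref{B}$(i)$ hold. In both problems $E$ is upper semicontinuous, and the data with more than one minimizer lie in a countable union of Lipschitz hypersurfaces.
\end{theorem}
\begin{proof}
Existence and the chain property are Lemmas \ref{slitloop}, \ref{exist} and \ref{mult}. For the rest, use the standard normalization in the slit case. Let $\delta$ be the vector of finite marked points, omitting $a_0=b_0=0$ in the slit case.

Fix a minimizer for $\delta$. The functions $e^u,e^v$ are continuous near the entries of $\delta$. By the implicit function theorem, there are $C^1$ functions $s_i(\delta')$, vanishing at $\delta$, such that $U+\sum s_i\Xi_i$ is admissible for the nearby data $\delta'$. Its energy $\hat E(\delta')$ is a $C^1$ function with $\hat E\ge E$ and $\hat E(\delta)=E(\delta)$. In particular, $E$ is upper semicontinuous. By \eqref{EL}, $d\hat E=-\frac2\pi\sum\theta_j\,d_\delta L_j$ at $\delta$. With $\kappa_0=\kappa_{N+1}=0$, this says
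\begin{equation}\label{grad}
\frac{\partial\hat E}{\partial a_k}=\frac2\pi(\kappa_{k+1}-\kappa_k)|f'(a_k)|,\qquad
\frac{\partial\hat E}{\partial b_k}=-\frac2\pi(\kappa_{k+1}-\kappa_k)|g'(b_k)| .
\end{equation}

We next show that this gradient determines the minimizer. Since the edges are circular, $\mathcal Sf$ extends by reflection across the open intervals that correspond to them. Let $T$ be the unit tangent at $f(a_k)$, and put $M(w)=T/(w-f(a_k))$. On the two edges that meet there, $M$ has constant imaginary parts $-\kappa_k/2$ and $-\kappa_{k+1}/2$. Subtracting a logarithm and reflecting, we find
\[
M\circ f(z)=\frac1{|f'(a_k)|(z-a_k)}+\frac{\kappa_{k+1}-\kappa_k}{2\pi}\log(z-a_k)+\text{(holomorphic)}.
\]
So $\mathcal Sf$ has at most a simple pole at $a_k$, with residue $-(\kappa_{k+1}-\kappa_k)|f'(a_k)|/\pi=-\frac12\partial\hat E/\partial a_k$. Likewise $\mathcal Sg$ has residue $-\frac12\partial\hat E/\partial b_k$ at $b_k$.

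In the loop problem, the same local form at the vertex $\infty$ gives $\mathcal Sf=O(z^{-3})$. So $\mathcal Sf$ is the sum of its principal parts. This determines $f$ up to a M\"obius map, and then $g$ is determined by the marked points.

In the slit problem, the chain rule shows that $\mathcal S(F^2)$ has residue $c_p=-\frac12\partial\hat E/\partial p$ at $p=x_j,y_j$. Once the edge at the tip is straightened, $F^2$ extends by reflection with a simple critical point at $0$. Hence $\mathcal S(F^2)=-\frac32z^{-2}+O(z^{-1})$ there. At infinity, $\mathcal S(F^2)=-\frac32z^{-2}+O(z^{-3})$. This proves \eqref{Schw}, which determines the slit. Where $E$ is differentiable we have $\nabla E=\nabla\hat E$, which completes Theorem \ref{A}$(iv)$.

We finish with a standard argument from convex analysis. If $\delta$ has two minimizers, then two $C^1$ functions with different gradients touch $E$ from above at $\delta$. Approximating those gradients, we find rational vectors $q\ne q'$ and a rational ball $B\ni\delta$ such that
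\[
E(\delta')\le E(\delta)+r\cdot(\delta'-\delta)+\tfrac14|q-q'|\,|\delta'-\delta|\qquad(\delta'\in B,\ r\in\{q,q'\}).
\]
Suppose $\delta$ and $\delta'$ both have this property for the same $(q,q',B)$. Adding the inequalities in the two possible ways gives $|(q-q')\cdot(\delta'-\delta)|\le\frac12|q-q'|\,|\delta'-\delta|$. So all such points lie on one Lipschitz graph over $(q-q')^\perp$. There are only countably many triples $(q,q',B)$.
\end{proof}

\section{Uniqueness for few points and for small energy}\label{S4}

By \eqref{diff}, a competitor can only save energy on the side of an edge that faces its center of curvature. The next lemma bounds this saving. Its limiting case $\beta=\pi$ is the Lebedev--Milin inequality.

\begin{lemma}[``Segment inequality'']\label{segment}
Let $A$ be a circular arc that turns through the angle $2\beta\in(0,2\pi)$, and let $S$ be the interior of its convex hull. If $\av{\cdot}$ is the arclength average over $A$, then
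\[
4\beta\big(\log\av{e^\sigma}-\av{\sigma}\big)\le\int_S|\nabla\sigma|^2\qquad\text{for all }\sigma\in W^{1,2}(S).
\]
\end{lemma}
\begin{proof}
By density and Fatou's lemma we may assume that $\sigma$ is smooth on $\overline S$. After a similarity, $S$ is the image of the strip $\nR\times(0,\beta)$ under $t+i\alpha\mapsto\tanh\frac{t+i\alpha}2$. We regard $\sigma$ as a function on this strip. Its first derivatives decay exponentially as $t\to\pm\infty$, and it has limits $\sigma_\pm$ there.

The line at height $\alpha$ is mapped to a circular arc. On that arc, curvature times arclength is $\mu\,dt$, where
\[
\mu=\frac{\sin\alpha}{\cosh t+\cos\alpha},\qquad\int\mu=2\alpha,\qquad\mu_\alpha=\mu\cot\alpha+\mu^2=-\Big(\frac{\mu_t}\mu\Big)_t .
\]
All integrals in this proof are in $t$ over $\nR$, unless limits are shown. Set
\[
Q(\alpha)=4\alpha\log\Big(\frac1{2\alpha}\int e^\sigma\mu\Big)-2\int\sigma\mu .
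\]
Then $Q(0+)=0$, and $Q(\beta)$ is the left side of the claim. So it suffices to prove that $Q'(\alpha)\le\int(\sigma_t^2+\sigma_\alpha^2)$.

Fix $\alpha$. Adding a constant to $\sigma$ does not change $Q$, so we may assume that $\nu:=e^\sigma\mu$ has integral $2\alpha$ at this height. Using $\int\mu_\alpha=2$ and $\int(\nu-\mu)=0$, we get
\begin{align*}
Q'(\alpha)&=2\int\sigma_\alpha(\nu-\mu)+2\int(\nu-\mu)\mu-2\int\sigma\mu_\alpha\\
&\le\int\sigma_\alpha^2+\int(\nu^2-\mu^2)-2\int\sigma\mu_\alpha .
\end{align*}
It remains to show that
\begin{equation}\label{oneD}
\int\sigma_t^2+2\int\sigma\mu_\alpha-\int(\nu^2-\mu^2)\ge0 .
\end{equation}

Put $\vartheta_0(t)=-\alpha+\int_{-\infty}^t\mu$ and $\vartheta(t)=-\alpha+\int_{-\infty}^t\nu$. Both map $\nR$ onto $(-\alpha,\alpha)$. Explicitly, $\tan(\vartheta_0/2)=\tan(\alpha/2)\tanh(t/2)$. This gives $\mu=V(\vartheta_0)$, where
\[
V(\vartheta)=\frac{\cos\vartheta-\cos\alpha}{\sin\alpha},\qquad 2VV''-V'^2+1=-V^2 .
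\]
Let $p=\vartheta_0^{-1}\circ\vartheta$, so that $p_t=\nu/V(\vartheta)$. Differentiating, and using the equation for $V$, we obtain
\begin{equation}\label{square}
\Big(\frac{p_{tt}}{p_t}\Big)^2+p_t^2=\Big(\frac{\nu_t}\nu\Big)^2-\nu^2-2\big(p_tV'(\vartheta)\big)_t .
\end{equation}
(This is a form of the chain rule for the Schwarzian.) Since $\mu\sim2\sin\alpha\,e^{-|t|}$ and $\nu\sim e^{\sigma_\pm}\mu$, we have $p_t\to1$ and $p-t\to\mp\sigma_\pm$ as $t\to\pm\infty$.

Subtract from \eqref{square} the same identity for $\sigma=0$, in which $p=t$. Integrate over $[-R,R]$ and let $R\to\infty$. The left side is at least $2\int_{-R}^R(p_t-1)$, which tends to $-2\sigma_+-2\sigma_-$. On the right side the total derivatives cancel in the limit. Since $\mu_t/\mu\to\mp1$, an integration by parts gives
\[
\int\Big[\Big(\frac{\nu_t}\nu\Big)^2-\Big(\frac{\mu_t}\mu\Big)^2\Big]=\int\sigma_t^2+2\int\sigma_t\frac{\mu_t}\mu=\int\sigma_t^2+2\int\sigma\mu_\alpha-2\sigma_+-2\sigma_- .
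\]
The terms in $\sigma_\pm$ cancel, and \eqref{oneD} follows.
\end{proof}

Fix a normalization. For each edge $A_j$ with $\theta_j\ne0$, let $S_j$ be the interior of its convex hull. We say that $K$ is \emph{clear} if it meets none of the $S_j$.

\begin{lemma}\label{clear}
If the chain of a minimizer is clear in some normalization, then there is no other minimizer.
\end{lemma}
\begin{proof}
First, the $S_j$ are pairwise disjoint. Otherwise, consider a boundary point of a nonempty $S_j\cap S_k$. If it lies on $A_j$, then it is not in $S_k$. So it is a common vertex, or one of at most two points where $A_j$ meets the chord of $A_k$. The same holds with $j$ and $k$ exchanged. Thus all but finitely many boundary points of a bounded open set lie on two line segments, which is impossible.

Let $(\tilde\Gamma,\tilde f,\tilde g)$ be a minimizer in the same normalization. The maps $\tilde f\circ f^{-1}$ and $\tilde g\circ g^{-1}$ together define a conformal map $\Theta$ on $\nC\setminus K$; in the frozen problem they glue across $f(G)$. Put $\sigma=\log|\Theta'|$. Then $\Psi:=U_{\tilde\Gamma}-U_\Gamma=(\sigma\circ f,\sigma\circ g)$, and $\sigma$ is continuous up to each side of each open edge.

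If $\theta_j>0$, then $S_j$ lies on the left of $A_j$, and Lemma \ref{segment} gives $2\theta_j\Lambda_j(\psi)\le\int_{S_j}|\nabla\sigma|^2$. If $\theta_j<0$, it gives the same bound for $2|\theta_j|\Lambda_j^*(\psi^*)$. The other terms in \eqref{diff} are nonnegative, so
\[
0\ge\int_{\nC\setminus K}|\nabla\sigma|^2-\sum_j\int_{S_j}|\nabla\sigma|^2 .
\]
Hence $\nabla\sigma=0$ outside the bounded sets $S_j$. Every component of $\nC\setminus K$ is unbounded and $\sigma$ is harmonic, so $\Theta$ is affine on each component. If there are two components, the two affine maps agree at the finite vertices and therefore coincide.
\end{proof}

\begin{theorem}\label{unique}
The minimizer is unique if $E\le4\log2$, if $m\le2$ in the slit problem, and if $n\le5$ in the loop problem.
\end{theorem}
\begin{proof}
In each case we show that the chain of a minimizer is clear in a suitable normalization.

\emph{Small energy.} Let $A_j$ be a curved edge. For $z\notin A_j$, consider the circular arc through $z$ with the same endpoints as $A_j$. Let $\phi(z)\in(0,2\pi)$ be its angle with $A_j$, measured from the side of $S_j$. A conformal map of $\chat\setminus A_j$ onto $\nH$ that sends the endpoints to $0,\infty$ has argument $\phi/2$ or $\pi-\phi/2$. By \eqref{add}, $\Gamma\setminus A_j$ is a chord of energy $E$. So along this chord $-8\log\sin(\phi/2)\le4\log2$, which means $\pi/2\le\phi\le3\pi/2$.

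The point $\infty$ lies on $\Gamma\setminus A_j$, and $\phi(\infty)=\pi+|\theta_j|/2$. Hence $|\theta_j|\le\pi$. Therefore $S_j=\{0<\phi<|\theta_j|/2\}$ does not meet $\Gamma$.

\emph{Rays.} For the other cases we need one observation: an unbounded edge whose finite endpoint is not in $S_j$ does not meet $S_j$. Otherwise it would contain both points where its line crosses $\partial S_j$. These cannot both lie on the chord, so one of them is an interior point of $A_j$. This contradicts the simplicity of $K$.

\emph{Slits.} For $m=1$ the observation shows that $K$ is clear in the standard normalization. For $m=2$, send the vertex between the first two edges to $\infty$. Since $K$ is $C^1$ there, the first edge runs out to $\infty$ and the second returns from $\infty$ with the same direction of travel. The second edge misses the convex hull's interior $S$ of the third edge $A$, by the observation.

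If $A$ is curved, then after a similarity and possibly a reflection, the direction of travel is $1$ and $A=\{i-ie^{is}:0\le s\le\theta\}$. From any point of $S$, the horizontal half-line to the right hits an interior point of $A$. So the first edge misses $S$ as well.

\emph{Loops.} The finite endpoints of the two rays lie on bounded edges. So it suffices to show that no bounded edge meets any $S_j$. Recall that $\sum\theta_j=0$. If $n=3$, there is no curved edge. If $n=4$, the two bounded edges are straight or lie on externally tangent circles, and the claim is immediate.

Let $n=5$. At each vertex, the two disks in $\chat$ that lie to the left of the circles of the adjacent edges are nested. Label the vertex $+$ if the outgoing disk is contained in the incoming one, and $-$ otherwise. These labels are M\"obius invariant. At a finite vertex, $+$ means that the curvature does not decrease. Since $5$ is odd, some edge has the same label at both ends. Send the opposite vertex to $\infty$. Then $(\kappa_1,\kappa_2,\kappa_3)$ is monotone.

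Reflecting the chain changes the signs of the curvatures, and reversing it replaces them by $(-\kappa_3,-\kappa_2,-\kappa_1)$. Neither operation affects clearness. So we may assume $\kappa_1\ge\kappa_2\ge\kappa_3$ and $\kappa_2\ge0$. If $\kappa_2=0$, then $A_1$ and $A_3$ lie in opposite closed half planes bounded by the line of $A_2$, and we are done.

If $\kappa_2>0$, then $\kappa_3<0$. The open disks $D_j\supset S_j$ bounded by the three circles satisfy $D_1\subset D_2$ and $D_3\cap\overline{D_2}=\emptyset$. The only intersection left to exclude is $A_1\cap S_2$. Measure directions from the common vertex of $A_1$ and $A_2$, relative to the forward tangent. Points of $S_2$ have direction in $(0,\theta_2/2)$, while points of $A_1$ have direction in $[\pi-\theta_1/2,\pi)$. These intervals are disjoint because $\theta_1+\theta_2=|\theta_3|<2\pi$.
\end{proof}

\section{The failure of uniqueness}\label{S5}

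\subsection{The continuity method}
Fix $m$ or $n$. Let $\mathcal D$ be the space of normalized data: we require $y_1=1$ in the slit problem, and $a_0=b_0=0$, $a_1=b_1=1$ in the loop problem. It is an open subset of $\nR^{2m-1}$ or of $\nR^{2n-6}$.

Let $\mathcal C$ be the corresponding space of chains, modulo orientation-preserving similarities. In the slit problem, a chain has $m$ bounded edges followed by a ray. In the loop problem it has a ray, $n-2$ bounded edges with $\sum\theta_j=0$, and another ray. We use the coordinates $(\ell_j,\theta_j)$ with $\ell_1=1$. Simplicity is an open condition on these coordinates. So $\mathcal C$ is an open subset of a Euclidean space \emph{of the same dimension} as $\mathcal D$.

Taking the preimages of the vertices under $F^2$, or under $f$ and $g$, defines a map $\Pi:\mathcal C\to\mathcal D$. This map is continuous. Indeed, along a convergent sequence in $\mathcal C$ the relevant domains converge in the Carath\'eodory sense and have uniformly locally connected complements. Their Riemann maps therefore converge uniformly up to the boundary \cite[Cor.~2.4]{P}.

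\begin{lemma}\label{continuity}
Suppose the minimizer is unique for every $\delta\in\mathcal D$. Then every chain that can be joined in $\mathcal C$ to a straight chain is the chain of a minimizer.
\end{lemma}
\begin{proof}
Let $s(\delta)\in\mathcal C$ be the chain of the minimizer, so that $\Pi\circ s=\mathrm{id}$. We claim that $s$ is continuous. Let $\delta_k\to\delta$, and let $U_k$ be the minimizing pairs with $\ell_1=1$. By Theorem \ref{structure}, $\limsup D(U_k)\le E(\delta)$. By compactness, every subsequence has a further subsequence that converges weakly to a pair admissible for $\delta$, with energy at most $E(\delta)$. By Lemma \ref{exist} and uniqueness, this limit is the minimizing pair for $\delta$. The lengths $\ell_j=\int_{I_j}e^u$ converge. So do the $\theta_j$, by \eqref{EL} with $\Psi=\Xi_j$. This proves the claim.

As $s$ is also injective, $s(\mathcal D)$ is open by invariance of domain. It is closed in $\mathcal C$, being the set of fixed points of $s\circ\Pi$. It contains the straight chains, since these have zero energy.
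\end{proof}

This gives the converse in Theorem \ref{A}$(ii)$, because $\mathcal C$ is connected when $m\le2$. For $m=1$ it is the interval $|\theta_1|<2\pi$. For $m=2$, first shorten the edge at the tip while keeping its curvature. Once that edge is short enough, both curvatures can be scaled to zero through simple chains.

We will contradict the conclusion of Lemma \ref{continuity} with the following test.

\begin{lemma}[``Second variation'']\label{second}
Let $K$ be the chain of a minimizer in any normalization. Let $w$ be a bounded, locally Lipschitz function on $\nC\setminus K$ with bounded support and finite Dirichlet integral. Suppose that $w$ extends continuously to the left and right sides of $K$, with values $w_l$ and $w_r$. If $\int_{A_j}(w_l-w_r)\,ds=0$ for all active $j$, then
\begin{equation}\label{sv}
\int_{\nC\setminus K}|\nabla w|^2\ge\sum_j\kappa_j\int_{A_j}(w_l^2-w_r^2)\,ds .
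\end{equation}
\end{lemma}
\begin{proof}
The pair $\Psi=(w\circ f,w\circ g)$ is a variation, and $L_j(U+t\Psi)=O(t^2)$. By the implicit function theorem, there are $s_i(t)=O(t^2)$ for which $U+t\Psi+\sum s_i\Xi_i$ is admissible. Insert this into \eqref{diff}. To leading order, $\Lambda_j$ and $\Lambda_j^*$ equal $t^2/2$ times the variances of $w_l$ and $w_r$ on $A_j$. The two means agree. Hence the coefficient of $t^2$, which must be nonnegative, is the left side of \eqref{sv} minus the right side.
\end{proof}

\subsection{A double spiral}
We have $\int_{-\pi/2}^{\pi/2}(\sin^2t-\cos^2t)\cos t\,dt=-\frac23$. So we can fix $c\in(0,\frac12)$ such that $\chi(t):=\max\{\cos t-c,0\}$ satisfies
\begin{equation}\label{chi}
\int_{-\pi/2}^{\pi/2}(\chi'^2-\chi^2)\cos t\,dt<0 .
\end{equation}
Put $\tau_0=\arcsin(c/2)<\pi/6$. Let $0<\eps\le c/8$ and $\tau_0\le\tau\le\pi-\tau_0$, and let $D_\pm$ be the open unit disks centered at $\pm\eps$. Define the counterclockwise arc
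\[
X=\{\eps+e^{is}:\ \tau-\tfrac\pi2\le s\le\tfrac{3\pi}2-\tau\}\subset\partial D_+ .
\]
Let $W$ be the ray that arrives tangentially from $\infty$ at the initial point of $X$. Let $B\subset D_+$ be the disk that is tangent to $\partial D_+$ at the final point of $X$ and has $0$ on its boundary. Let $Z$ be the counterclockwise arc of $\partial B$ from that final point to $0$.

We call $W\cup X\cup Z$ the \emph{half-chain}. Following it by its negative, traversed backwards, gives a closed $C^1$ curve $\Gamma(\eps,\tau)$ with six edges and total turning zero.

\begin{lemma}\label{path}
The curve $\Gamma(\eps,\tau_0)$ is a closed chain, and it can be joined in $\mathcal C$ to a straight chain.
\end{lemma}
\begin{proof}
We first check that every $\Gamma(\eps,\tau)$ is simple. The circles $\partial D_\pm$ meet at $\pm i\sqrt{1-\eps^2}$. The lower of these points is not on $X$, since $\arcsin\eps<\tau$. Hence $X\cap(-X)=\emptyset$.

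The line of $W$ is tangent to $D_+$, and its outer normal has real part $\sin\tau>0$. So this line misses $\overline{D_-}$ as well as its own negative.

The radius $\rho$ and center $\zeta$ of $B$ satisfy
\[
1-\rho=\frac{1-\eps^2}{2(1-\eps\sin\tau)},\qquad\Real\zeta=\eps-(1-\rho)\sin\tau<0 .
\]
Thus $|\zeta+\eps|<|\zeta-\eps|=1-\rho$, and so $\overline B\subset D_-$. Finally, $B$ and $-B$ are externally tangent at $0$. Together these facts show that the edges meet only at their common vertices.

We now deform in three stages. First, increase $\tau$ from $\tau_0$ to $\pi-\tau_0$. Second, decrease $\eps$ to $0$. The limiting curve is still simple. In it, $\pm X$ are disjoint arcs of the unit circle, each of angle $2\tau_0$, and $Z$ is a semicircle of radius $\frac12$. The edges $\pm W$ and $\pm Z$ touch the unit circle only at the endpoints of $\pm X$.

Third, keep the lengths of $X$ and $Z$ and multiply their curvatures by a factor $\lambda$ that decreases from $1$ to $0$. We keep the end of $Z$ at the origin and continue to double the half-chain. For $0<\lambda<1$, let $z$ be a point of the half-chain with unit tangent $T$, and put $k=-\Real(z\overline T)$. On $Z$, at angle $a\in(0,\lambda\pi]$ before its end, $k=\sin a/(2\lambda)>0$. On $X$, at angle $a\in[0,2\lambda\tau_0]$ before its end,
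\[
k=\frac{\sin a}\lambda+\frac{\sin(a+\lambda\pi)-\sin a}{2\lambda}=\frac1\lambda\sin\Big(a+\frac{\lambda\pi}2\Big)\cos\frac{\lambda\pi}2>0 .
\]
On $W$, the value of $k$ increases as we move away from $X$. So $|z|$ strictly decreases along the half-chain. The half-chain is therefore simple and meets its negative only at $0$ and $\infty$. At $\lambda=0$ we reach a straight line.
\end{proof}

\begin{theorem}\label{nonunique}
For every $m\ge3$, some data for the slit problem have more than one minimizer. For every $n\ge6$, the same is true of the loop problem.
\end{theorem}
\begin{proof}
For $n=6$, let $K=\Gamma(\eps,\tau_0)$. For $m=3$, let $K$ be this curve with the open arc formed by $\pm Z$ removed. This is a chain with the four edges $\pm X,\pm W$ and an interior vertex at $\infty$. A M\"obius map, chosen continuously along the deformation of Lemma \ref{path}, puts it in the standard normalization. For larger $m$ or $n$, add vertices on $W$.

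In every case $K$ is joined in $\mathcal C$ to a straight chain. If minimizers were always unique, then $K$ would be the chain of a minimizer by Lemma \ref{continuity}. We show that it violates \eqref{sv} when $\eps$ is small.

In polar coordinates $re^{it}$, the crescent $\Omega=D_+\setminus\overline{D_-}$ is given by $|t|<\pi/2$ and $r_-<r<r_+$, where
\[
r_\pm=q\pm\eps\cos t,\qquad q=\sqrt{1-\eps^2\sin^2t}.
\]
The arclength elements of its two boundary arcs are $ds_\pm=(r_\pm/q)\,dt$. Define $w$, with $w(-z)=w(z)$, as follows:
\begin{itemize}
\item on $\Omega$, put $w=\chi(t)$;
\item on $D_+\cap D_-$, put $w=0$;
\item outside $\overline{D_+}\cup\overline{D_-}$, for $\Real z\ge0$, put $w=b\max\{\frac12-|z-1|,0\}$, with $b\in\nR$ to be chosen.
\end{itemize}
The parts of $\partial D_\pm$ not covered by $\pm X$ lie in $|\Real z|\le c/2+\eps$. The support of $w$ lies in $|\Real z|\ge c(1-\eps)>c/2+\eps$. So $w$ has jumps only across $\pm X$. It vanishes on both sides of $\pm Z$. It also vanishes near $\pm W$, whose distance from $\pm1$ is at least $1-\sin\tau_0>\frac12$.

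Along the right half of $X$, the inner side lies in $\Omega$ and the outer side lies outside both disks. Along the left half, the inner side lies in $D_+\cap D_-$ and the outer side lies in $-\Omega$. Since $ds_+-ds_-=(2\eps\cos t/q)\,dt$, we get
\[
\int_X(w_{\rm in}-w_{\rm out})\,ds=2\eps\int_{-\pi/2}^{\pi/2}\frac{\chi\cos t}q\,dt-b\int_X\max\{\tfrac12-|z-1|,0\}\,ds .
\]
The last integral is bounded below as $\eps\to0$. So this expression vanishes for some $b=O(\eps)$. By symmetry the mean jump across $-X$ vanishes too, and Lemma \ref{second} applies.

The Dirichlet integral of $w$ is
\[
2\int_{-\pi/2}^{\pi/2}\chi'^2\log\frac{r_+}{r_-}\,dt+O(b^2)=4\eps\int_{-\pi/2}^{\pi/2}\chi'^2\cos t\,dt+O(\eps^2).
\]
The edges $\pm X$ have curvature of modulus $1$. So the right side of \eqref{sv} is
\[
2\int_X(w_{\rm in}^2-w_{\rm out}^2)\,ds=4\eps\int_{-\pi/2}^{\pi/2}\chi^2\cos t\,dt+O(\eps^2).
\]
By \eqref{chi}, inequality \eqref{sv} fails for small $\eps$. This contradiction proves the theorem, and completes the proofs of Theorems \ref{A} and \ref{B}.
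\end{proof}

\subsection{Questions}
\begin{enumerate}[$(i)$]
\item Can one write down three pairs for the slit problem, or six for the loop problem, that have two minimizers?
\item What is the largest constant that can replace $4\log2$ in Theorems \ref{A} and \ref{B}? It is finite by Theorem \ref{nonunique}.
\end{enumerate}

\end{document}
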